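\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Form-factor independent bounds on diffractive production in the $pp\to pp\pi^0$ reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive upper and lower bounds on the non-resonant $\pi^0$-bremsstrahlung (Drell-Hiida-Deck) cross section in high-energy $pp$ collisions. Elastic rescattering of both the pion and the nucleon is summed to all orders. The bounds hold for every completely monotone vertex form factor. The form factor enters only through the probability $n$ of the $p\pi^0$ component of the proton, which is constrained by the measured $\bar d-\bar u$ asymmetry. With Gaussian elastic profiles at $\sqrt s=13$~TeV the cross section per hemisphere lies between $1.29\,n$~mb and $(2n+0.10)$~mb. If the Yukawa tail of the pion cloud is intact beyond 1.3~fm, the window for $n=0.08$ is 0.15--0.26~mb. We also show that pomeron-pomeron fusion, so far omitted in this channel, yields central $\pi^0$ mesons at $1.2\times10^{-3}$ of the $\eta$ rate, to first order in flavour breaking. It can exceed photon-photon fusion and imitate an odderon signal. A cut on the proton momentum transfer suppresses it.
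\end{abstract}

\section{Introduction}

At high energies the reaction $pp\to pp\pi^0$ is dominated by diffractive dissociation of one proton. Its non-resonant part is described by the Drell-Hiida-Deck (DHD) mechanism \cite{Deck}. Lebiedowicz and Szczurek \cite{LS,LSproc} gave predictions for the LHC and reached two main conclusions.

The first is a total cross section of the order of a millibarn, lowered by absorption by a factor 2 to 3. The result depends on unknown off-shell cutoffs and on whether the rescattering is placed in the initial or the final state. The choices tried in \cite{LS} give roughly 0.1--0.4~mb per hemisphere, and other choices need not stay in this range, because two of the three amplitudes nearly cancel. That calculation was still the input to a recent study of backgrounds to photon bremsstrahlung \cite{LNS23}.

The second conclusion is that $\gamma\gamma$ fusion is the leading conventional mechanism at midrapidity, so that an excess at $p_\perp\sim0.5$~GeV would point to the odderon. Pomeron-pomeron fusion into $\pi^0$ is also taken to be absent in the later study \cite{HKMR}.

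Here we improve on both conclusions. We replace the variation of cutoffs by bounds that cover a whole class of form factors. We then determine the pomeron-pomeron contribution relative to $\eta$ production.

Several ingredients are known. Dissociation is treated as by Glauber and by Good and Walker \cite{GW}, and absorbed DHD amplitudes were studied in \cite{abs}. The light-front pion cloud, with a single vertex function for the pion and nucleon graphs, and its relation to $\bar d-\bar u$ are found in \cite{cloud,GP}. The model independence of the cloud at large transverse distances was emphasised in \cite{SW}. Our optimisation step is the bathtub principle \cite{LL}, and the flavour argument is adapted from $\psi(2S)$ decays \cite{IS}. To our knowledge the bounds (\ref{upper}) and (\ref{lower}), their evaluation (\ref{window}), and the application of (\ref{ratio}) to central production are new.

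\section{Sketch of formalism}

We compute the cross section $\sigma_+$ for dissociation of the proton moving along the positive beam axis. The full cross section is $2\sigma_+$. The model is defined by three assumptions.
\begin{itemize}
\item[(i)] The $N\to N\pi$ vertex is taken once. Direct excitation of resonances and feeding from other channels are omitted, as in \cite{LS}.
\item[(ii)] The pion and the nucleon cross the target at fixed transverse positions. They scatter independently, with helicity-conserving isoscalar elastic amplitudes.
\item[(iii)] The vertex form factor has the form (\ref{F}) below.
\end{itemize}

\subsection{The pion cloud}

Let $z$ be the light-front momentum fraction of the pion, $\mathbf k$ the relative transverse momentum and $m$ the proton mass. We take $g^2/4\pi=13.5$ and put
\begin{equation}
\varepsilon^2=z^2m^2+(1-z)m_\pi^2,\qquad X=\mathbf k^2+\varepsilon^2=z(1-z)(M_{p\pi}^2-m^2).
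\end{equation}
The $p\pi^0$ wave function is
\begin{equation}
\psi(z,\mathbf k)=\frac{g\,\bar u\,i\gamma_5u\;F_z(X)}{\sqrt{16\pi^3z(1-z)}\;(m^2-M_{p\pi}^2)}.
\end{equation}
Up to phases, the spinor factor is $zm/\sqrt{1-z}$ without helicity flip and $(k_x\pm ik_y)/\sqrt{1-z}$ with flip. The probability density in $z$ and in the transverse pion-nucleon separation $\mathbf r$ is therefore
\begin{equation}
\rho(z,r)=\frac{g^2z}{4\pi}\left[(\partial_r\phi)^2+z^2m^2\phi^2\right],\qquad
\phi=\int\!\frac{d^2k}{(2\pi)^2}\,e^{i\mathbf k\cdot\mathbf r}\,\frac{F_z(X)}{X}.
\end{equation}
We abbreviate $\int_0^1dz\int d^2r$ by $\int$ and define $n=\int\rho$. For a point-like vertex $\phi=K_0(\varepsilon r)/2\pi$, and the density is
\begin{equation}
\rho_0=\frac{g^2z}{16\pi^3}\left[\varepsilon^2K_1^2(\varepsilon r)+z^2m^2K_0^2(\varepsilon r)\right].
\end{equation}
Its integral diverges logarithmically at $r\to0$.

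We allow every form factor that is completely monotone and equals one at the pole,
\begin{equation}
F_z(X)=\int_0^\infty d\mu_z(\tau)\,e^{-\tau X},\label{F}
\end{equation}
where $\mu_z$ is a probability measure with arbitrary dependence on $z$. The class contains exponentials, monopoles and dipoles in the pion virtuality, the nucleon virtuality or $M_{p\pi}^2$. It also contains the Regge factor $z^{\alpha'(m_\pi^2-t_1)}$ and all products of these.

Any such form factor can only deplete the cloud:
\begin{equation}
0\le\rho(z,r)\le\rho_0(z,r)\quad\text{for all }z,r.\label{dom}
\end{equation}
To prove this, insert $1/X=\int_0^\infty d\tau\,e^{-\tau X}$ in $F_z/X$ and do the Gaussian integral over $\mathbf k$:
\begin{equation}
\phi=\int_0^\infty\frac{d\tau}{4\pi\tau}\,\mu_z([0,\tau])\,e^{-\tau\varepsilon^2-r^2/4\tau}.
\end{equation}
The function $-\partial_r\phi$ is the same integral with an extra factor $r/2\tau$. We have $0\le\mu_z([0,\tau])\le1$, and the value one corresponds to the point-like vertex. Hence $\phi$ and $-\partial_r\phi$ both lie between zero and their point-like values, which gives (\ref{dom}). This inequality is the only consequence of (iii) that we use.

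\subsection{Absorption to all orders}

Let $\Gamma_0$, $\Gamma_1$ and $\Gamma_3$ be the full elastic profiles for $pp$ scattering at $s$, $pp$ scattering at $(1-z)s$ and $\pi^0p$ scattering at $zs$. At impact parameter $\mathbf b$ the nucleon is at $\mathbf b_1=\mathbf b-z\mathbf r$ and the pion at $\mathbf b_3=\mathbf b+(1-z)\mathbf r$.

By (ii), the collision multiplies the one-nucleon component by $1-\Gamma_0(\mathbf b)$ and the $N\pi$ component by $[1-\Gamma_1(\mathbf b_1)][1-\Gamma_3(\mathbf b_3)]$. The state after the collision is thus $(1-\Gamma_0)|p\rangle-\Delta\,\psi\,|N\pi\rangle$, where
\begin{equation}
\Delta=\Gamma_3(\mathbf b_3)+\Gamma_1(\mathbf b_1)-\Gamma_0(\mathbf b)-\Gamma_1(\mathbf b_1)\Gamma_3(\mathbf b_3).\label{Delta}
\end{equation}

To compare with \cite{LS}, define $T_j(\mathbf q)=\int d^2b\,e^{-i\mathbf q\cdot\mathbf b}\,\Gamma_j$. The Fourier transform of $\Delta\psi$ is
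\begin{align}
\mathcal A={}&T_3(\mathbf q)\,\psi(\mathbf k-(1-z)\mathbf q)+T_1(\mathbf q)\,\psi(\mathbf k+z\mathbf q)-T_0(\mathbf q)\,\psi(\mathbf k)\nonumber\\
&-\int\!\frac{d^2l}{(2\pi)^2}\,T_1(\mathbf q-\mathbf l)\,T_3(\mathbf l)\,\psi(\mathbf k+z\mathbf q-\mathbf l).
\end{align}
In the first three terms $X$ equals $(1-z)(m_\pi^2-t_1)$, $z(m^2-u)$ and $z(1-z)(M_{p\pi}^2-m^2)$, where $t_1$ and $u$ are the squared momenta of the exchanged pion and proton. They are the pion-exchange, proton-exchange and direct-production amplitudes. The last term contains all remaining elastic rescatterings on the target. In contrast to \cite{LS}, the nucleon graphs have no form factors of their own, so their cancellation cannot be adjusted.

Including $n\pi^+$, the vector $\Delta\psi|N\pi\rangle$ has squared norm $3\int\rho|\Delta|^2$. By the Schwarz inequality, at most a fraction $3n$ of this lies along the one-proton states. That part is of higher order in $g^2$ and is dropped under (i). The rest belongs to the $N\pi$ continuum with isospin $1/2$, of which one third is $p\pi^0$. Therefore
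\begin{equation}
\sigma_+=\int\rho(z,r)\,D(z,r),\qquad D(z,r)=\int d^2b\,|\Delta|^2.\label{master}
\end{equation}
Elastic $\pi N$ final-state interactions act unitarily on this continuum. They reshape the mass spectrum but leave (\ref{master}) unchanged.

\section{Results}

\subsection{Bounds on the cross section}

The function $D$ depends only on elastic scattering. Write $D_0=\inf D$ and $y_+=\max(y,0)$. For every $\lambda\ge0$,
\begin{equation}
\sigma_+\le\lambda n+E(\lambda),\qquad E(\lambda)=\int\rho_0\,(D-\lambda)_+ .\label{upper}
\end{equation}
If $\rho=\rho_0$ for $r>R$, then
\begin{equation}
\sigma_+\ge D_0\,n+L(R),\qquad L(R)=\int_{r>R}\rho_0\,(D-D_0).\label{lower}
\end{equation}
Without any assumption on the tail, (\ref{lower}) holds with $L=0$.

The upper bound follows from (\ref{master}) and (\ref{dom}), since
\[
\sigma_+-\lambda n=\int\rho\,(D-\lambda)\le\int\rho\,(D-\lambda)_+\le E(\lambda).
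\]
For the lower bound, the integrand of $\sigma_+-D_0n=\int\rho\,(D-D_0)$ is non-negative, so the region $r<R$ may be dropped. The form factor appears in neither $E$ nor $L$.

Equality holds in (\ref{upper}) when $\rho=\rho_0$ on the set $D>\lambda$ and $\rho=0$ elsewhere, with $\lambda$ chosen to give total probability $n$. For the profiles below, $D\to D_0$ as $r\to0$, where $\rho_0$ has infinite weight. Equality in (\ref{lower}) is then approached by moving all the probability not in the tail to small $r$. Thus (\ref{lower}), and (\ref{upper}) at the best $\lambda$, are optimal among densities obeying (\ref{dom}).

\subsection{The LHC energy}

ATLAS measured $\sigma_{pp}=104.7\pm1.1$~mb and an elastic slope of $21.1$~GeV$^{-2}$ at 13~TeV \cite{ATLAS}. We take
\begin{equation}
\Gamma_0=\Gamma_1=e^{-b^2/2B},\qquad\Gamma_3=\gamma\,e^{-\kappa b^2/2B},\qquad B=21.4\ \text{GeV}^{-2},\label{prof}
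\end{equation}
so that $4\pi B=\sigma_{pp}$. The pion profile is frozen at $z=1/4$. There the Regge parametrisation used in \cite{LS,DL} gives $\sigma_{\pi p}/\sigma_{pp}=0.56$ and a slope ratio of $0.77$. We represent this by $\gamma=3/4$ and $\kappa=4/3$.

All terms of $|\Delta|^2$ are integrated with
\[
\int d^2b\,\prod_ie^{-\alpha_i(\mathbf b-\mathbf c_i)^2}=\frac{\pi}{\sum_i\alpha_i}\exp\Big[-\frac{\sum_{i<j}\alpha_i\alpha_j(\mathbf c_i-\mathbf c_j)^2}{\sum_i\alpha_i}\Big].
\]
Put $x=r^2/2B$, $v=(1-z)^2$ and $a=(8-8z+7z^2)/10$, so that $4/7\le a\le4/5$. Then $D=2\pi B\,d$, with
\begin{align}
d={}&1-e^{-z^2x/2}+\frac{27}{128}-\frac{27}{88}e^{-8x/11}+\frac{27}{224}e^{-8x/7}\nonumber\\
&+\frac9{14}\left(e^{-4x/7}-e^{-4vx/7}\right)+\frac9{20}\left(e^{-ax}-e^{-4x/5}\right).\label{d}
\end{align}

We show that $d$ increases with $x$ for every $z$. The derivative is $\partial_xd=\sum_ic_ie^{-a_ix}$, where the pairs $(c_i,a_i)$ are
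\[
(\tfrac{z^2}2,\tfrac{z^2}2),\ (\tfrac{18v}{49},\tfrac{4v}7),\ (-\tfrac{18}{49},\tfrac47),\ (-\tfrac{9a}{20},a),\ (\tfrac{27}{121},\tfrac8{11}),\ (\tfrac9{25},\tfrac45),\ (-\tfrac{27}{196},\tfrac87).
\]
Hence $\partial_xd=x^2\int_0^\infty dw\,e^{-xw}h(w)$ with $h(w)=\sum_ic_i(w-a_i)_+$, and it suffices to prove $h\ge0$.

For $w\le4/7$ only positive terms occur. Beyond $4/7$ the piecewise linear function $h$ is concave except at $8/11$ and $4/5$. Its final slope is
\[
\textstyle\sum_ic_i=0.0854-0.3747z+0.5523z^2,
\]
which lies between $0.021$ and $0.264$. So only the two points $4/5$ and $8/11$ need checking.
\begin{itemize}
\item We have $h(4/5)=0.0162-0.0361z-0.0256z^2+0.3357z^3-0.2394z^4$. Its minimum on $[0,1]$ is near $z=0.25$ and exceeds $0.009$.
\item If $a\le8/11$, the slope of $h$ between the two points is $\sum_ic_i-\frac9{25}+\frac{27}{196}<0.042$. Then $h(8/11)>0.009-0.004>0$.
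\item If $a>8/11$, then $z<0.1$ and $v>0.81$. The only negative term in $h(8/11)$ is the third. Together with the second it gives $\frac{18}{49}(1-v)\left[\frac47(1+v)-\frac8{11}\right]\ge0$.
\end{itemize}

The infimum of $D$ is therefore its value at $r=0$, which does not depend on $z$:
\begin{equation}
D_0=\frac{\sigma_{\pi p}^2}{\sigma_{pp}}\,\frac{\kappa}{4(1+\kappa)(1+2\kappa)}=1.29\ \text{mb}.\label{D0}
\end{equation}
Without the last term of (\ref{Delta}), the value at $r=0$ would be $(1+\kappa)(1+2\kappa)=77/9$ times larger. Compact configurations are thus absorbed much more strongly than the overall factor 2 to 3 of \cite{LSproc}.

To evaluate $E$ and $L$ we use the point-like probability outside a radius $r$. With $\xi=\varepsilon r$ and all Bessel functions taken at $\xi$, it is
\begin{equation}
N(z,r)=\int_{r'>r}\!d^2r'\rho_0=\frac{g^2z}{16\pi^2}\Big[2\xi K_0K_1-\frac{(1-z)m_\pi^2}{\varepsilon^2}\,\xi^2(K_1^2-K_0^2)\Big].
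\end{equation}
Let $r_\lambda(z)$ be the unique solution of $D=\lambda$. Integration by parts gives
\begin{align}
\frac{dE}{dz}&=\int_{r_\lambda}^\infty dr\,N\,\partial_rD,\\
\frac{dL}{dz}&=[D(z,R)-D_0]\,N(z,R)+\int_R^\infty dr\,N\,\partial_rD.
\end{align}
Table~\ref{tab} lists these quantities for $\lambda=2$~mb and $R=\sqrt{2B}=1.29$~fm. They were evaluated by hand quadrature from tabulated Bessel functions, with an estimated accuracy of a few per cent.

\begin{table}[ht]
\centering
\begin{tabular}{l|cccccccccc}
$z$&0.05&0.1&0.15&0.2&0.3&0.4&0.5&0.6&0.8&1\\\hline
$r_\lambda$ (fm)&0.58&0.64&0.71&0.78&0.87&0.84&0.74&0.60&0.40&0.29\\
$dE/dz$ ($\mu$b)&165&243&232&178&82&43&33&39&81&151\\
$dL/dz$ ($\mu$b)&132&204&202&158&73&31&14&6&1&0
\end{tabular}
\caption{Integrands of the bounds at $\sqrt s=13$~TeV. Both vanish at $z=0$.}
\label{tab}
\end{table}

Simpson's rule on $[0,0.2]$, $[0.2,0.6]$ and $[0.6,1]$ gives $E=0.097$~mb and $L=0.051$~mb. Our main result is
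\begin{equation}
\boxed{\;(1.29\,n+0.05)\ \text{mb}\ \le\ \sigma_+\ \le\ (2\,n+0.10)\ \text{mb}.\;}\label{window}
\end{equation}
The term $0.05$~mb requires an intact tail beyond $1.29$~fm. Everything else holds for any form factor (\ref{F}).

It remains to fix $n$. If the pion cloud is the source of the flavour asymmetry of the sea, then \cite{GP}
\begin{equation}
\int_0^1dx\,(\bar d-\bar u)=2n-\tfrac13P_{\Delta\pi},
\end{equation}
where $P_{\Delta\pi}$ is the $\Delta\pi$ probability. The measured integral is $0.118\pm0.012$ \cite{E866}. The customary choice of $P_{\Delta\pi}$ is half the $N\pi$ probability, i.e.\ $3n/2$, and it gives $n=0.08$. Then
\begin{equation}
0.15\ \text{mb}\le\sigma_+\le0.26\ \text{mb},
\end{equation}
with the lower end falling to $0.10$~mb if nothing is assumed about the tail. Allowing $0\le P_{\Delta\pi}\le3n/2$ and the experimental error gives $0.053\le n\le0.087$, and (\ref{window}) becomes $0.12$--$0.27$~mb. By isospin, the $n\pi^+$ cross section is twice as large.

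These windows refer to the profiles (\ref{prof}), whose uncertainty is separate. By (\ref{D0}), $D_0$ scales as $\sigma_{\pi p}^2$, which is not measured at these energies. At fixed $\sigma_{\pi p}$ it moves only from $1.38$ to $1.16$~mb as $\kappa$ goes from $1$ to $16/9$. Letting the slopes of $\Gamma_1$ and $\Gamma_3$ run as the subenergy squared to the power $0.08$ gives $D(z,0)=1.05$, $1.16$ and $1.16$~mb at $z=0.1$, $0.25$ and $0.5$. The inequalities (\ref{upper}) and (\ref{lower}) hold for any profiles.

\subsection{Midrapidity}

Fusion of two pomerons into $\pi^0$ is forbidden only if $m_u=m_d$. Assume that the pomeron is a flavour singlet and neglect electromagnetic effects. With $\hat m=(m_u+m_d)/2$, the traceless part of the quark mass matrix is
\[
\delta\mathcal M=\tfrac12(m_u-m_d)\lambda_3+\tfrac1{\sqrt3}(\hat m-m_s)\lambda_8 .
\]
To first order in $\delta\mathcal M$, the only $SU(3)$-invariant amplitude for producing the octet meson $a$ is $A_a=C\,\mathrm{tr}(\delta\mathcal M\,\lambda_a)$. The function $C$ contains the kinematics, the absorption and the singlet-octet mixing, and it is common to all $a$. Hence
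\[
\frac{A_3}{A_8}=\frac{\sqrt3}{2R_q},\qquad R_q=\frac{m_s-\hat m}{m_d-m_u}.
\]
The physical pion is $\pi_3+\theta\eta_8$ with $\theta=\sqrt3/(4R_q)$, so $A_{\pi^0}/A_\eta=3\sqrt3/(4R_q)$. At equal rapidity and equal proton transverse momenta, and with $R_q\simeq37$ \cite{FLAG},
\begin{equation}
\frac{d\sigma(I\!\!PI\!\!P\to\pi^0)}{d\sigma(I\!\!PI\!\!P\to\eta)}=\frac{27}{16R_q^2}\simeq1.2\times10^{-3}.\label{ratio}
\end{equation}
The ratio does not fall with energy. It is a first-order result, and corrections can be sizeable: the corresponding ratio of squared amplitudes in $\psi(2S)\to J/\psi\,\pi^0,\ J/\psi\,\eta$ is measured to be about $2\times10^{-3}$.

We compare this with $\gamma\gamma$ fusion in the equivalent photon approximation \cite{EPA}. With a $\rho$-pole transition form factor, and omitting the proton form factor, the Primakoff cross section is
\[
\frac{d\sigma}{d|t|}=\frac{8\pi\alpha\,\Gamma_{\pi^0\to\gamma\gamma}}{m_\pi^3\,|t|\,(1+|t|/m_\rho^2)^2}=\frac{0.23\ \text{nb}}{|t|\,(1+|t|/m_\rho^2)^2}.
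\]
Its integral over $|t|>0.09$~GeV$^2$ is $0.27$~nb. The number of photons per unit rapidity with virtuality below $Q^2$ is $(\alpha/\pi)[\ln(Q^2/x_\gamma^2m^2)-1]$, where $x_\gamma=m_\perp/\sqrt s$. For $Q^2\le1$~GeV$^2$ this is at most $0.05$ per proton. Thus $d\sigma_{\gamma\gamma}/dy\lesssim0.03$~nb for $p_\perp>0.3$~GeV.

Pomeron fusion therefore dominates in this region once the exclusive $\eta$ cross section there exceeds about 25~nb per unit rapidity. The latter is unmeasured at the LHC. Fits to the WA102 data allow up to $2.5\,\mu$b within one unit of pseudorapidity on either side of zero \cite{LNS25}. By (\ref{ratio}) this corresponds to about 3~nb of $\pi^0$, with $p_\perp$ of a few hundred MeV. The two odderon scenarios of \cite{LSproc} give about 0.5 and 4~nb per unit rapidity. An excess over $\gamma\gamma$ fusion in $pp$ collisions is consequently not, by itself, evidence for the odderon.\footnote{In $p$Pb collisions \cite{HKMR} the $Z^2$ enhancement of the photon flux makes this background much less important.}

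The search can be restored by using the known parity zero of pseudoscalar production \cite{KKMR}. For helicity-independent proton couplings, the amplitude is odd under reflection in a plane containing the beam. It is therefore proportional to $(\mathbf q_1\times\mathbf q_2)_z$, where $\mathbf q_{1,2}$ are the momentum transfers. Helicity-independent absorption respects the same symmetry.

For a squared amplitude $(\mathbf q_1\times\mathbf q_2)_z^2\,e^{-\beta(q_1^2+q_2^2)}$, the fraction of events with $q_1^2<t_c$ is
\[
1-(1+\beta t_c)e^{-\beta t_c}\le\tfrac12(\beta t_c)^2 .
\]
Take $\beta=12$~GeV$^{-2}$, which puts the peak at $q_i\simeq0.35$~GeV as in \cite{LNS25}. Requiring $q_i^2<0.01$~GeV$^2$ for at least one proton then keeps less than 1.5\% of this background. By the flux formula above, it keeps about three quarters of the photon-odderon signal.

\section{Conclusions}

With elastic rescattering summed to all orders, the non-resonant DHD cross section is the average of a positive function over the pion cloud. Completely monotone form factors only deplete that cloud. These two facts give two-sided bounds in which the off-shell cutoffs are replaced by one probability, constrained by Drell-Yan data. At 13~TeV we find 0.15--0.26~mb per hemisphere for $n=0.08$ and an intact tail. For the profiles used and $n\le0.087$, no form factor in the class gives more than about 0.55~mb for both hemispheres together.

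The bounds are statements about the model (i)--(iii) and are not derived from QCD. They omit resonance excitation, inelastic screening and higher orders in the pion coupling, the last of relative size $3n$. A measured cross section well above the upper bound would have to be attributed to these effects, to the elastic profiles or to a larger $n$. It could not be explained by another form factor of the class.

At midrapidity, isospin violation ties a diffractive $\pi^0$ yield to the $\eta$ yield. An odderon search in $pp\to pp\pi^0$ should therefore measure both mesons, or select events in which one proton has a very small transverse momentum.

\end{document}
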